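# Correlation Function of the Spin-$s$ XXX Antiferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the probability $P_s(n)$ that $n$ adjacent spins are fully polarized in the ground state of the integrable isotropic antiferromagnet of spin $s$. Starting from its known multiple integral, we derive an exact representation in which the Gaussian decay is an explicit factor: $P_s(n)=C_s^{-n^2}\int_0^1y^{2s}d\nu_n(y)$. Here $C_s$ is a ratio of Gamma functions, and the probability measure $\nu_n$ does not depend on the spin. Hence $P_s(n)\le C_s^{-n^2}$ for every spin and every distance. We show that this bound is sharp up to a power of $n$.

## 1 Introduction

This paper concerns the integrable XXX antiferromagnet of spin $s=\frac12,1,\frac32,\dots$ in zero magnetic field. Its Hamiltonian is

$$H=\sum_{j\in\mathbb Z}\sum_{J=1}^{2s}\Big(1+\frac12+\dots+\frac1J\Big)\Pi^{(J)}_{j,j+1},\tag{1}$$

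where $\Pi^{(J)}_{j,j+1}$ projects two neighbouring sites on total spin $J$. For $s=\frac12$ this is the Heisenberg chain. The model was solved by Takhtajan and Babujian [2]. Its ground state $|AFM\rangle$ is a sea of strings of $2s$ Bethe roots, whose centres have density $\rho(\lambda)=1/(2\cosh\pi\lambda)$.

Let $p_j$ project on the state $S^z_j=s$. The emptiness formation probability is

$$P_s(n)=\langle AFM|\,p_1p_2\cdots p_n\,|AFM\rangle .\tag{2}$$

For $s=\frac12$, Korepin, Izergin, Essler and Uglov [1] expressed (2) as a vacuum average of a Fredholm determinant with dual fields, and as an $n$-fold integral. Neither formula displays the rate of decay. Short strings were evaluated by Boos and Korepin [3]. Korepin, Lukyanov, Nishiyama and Shiroishi [4] conjectured that

$$P_{1/2}(n)\sim A\,n^{-1/12}C^{-n^2},\qquad C=\frac{\Gamma(1/4)^2}{\pi\sqrt{2\pi}} .\tag{3}$$

The same $C$ results from the saddle point calculation of Kitanine, Maillet, Slavnov and Terras [5], and from the hydrodynamic solution of Jordan and Abanov [6]. Crawford, Ng and Starr [7] proved Gaussian bounds without the sharp constant.

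For higher spin there are the multiple integrals of Kitanine [8] and of Deguchi and Matsui [9], and exact results for a few sites [10]. We know of no long distance formula for $s>\frac12$, and of no bound with the sharp constant that holds at every distance, even for $s=\frac12$. Both are obtained below. We do not determine the power of $n$ or the amplitude.

## 2 The Multiple Integral Approach

Our starting point is the formula of [8] and [9, Sect. 5.1], which we write in the following notation. Put $k=2s$ and $M=kn$, and take $\kappa>1$. Let $w_1,\dots,w_M$ be the numbers $\xi_b+ij\kappa$, where $1\le b\le n$, $1\le j\le k$, and the $\xi_b$ are real and distinct. Let $\mathcal L$ be the union of the lines $\mathbb R+ij\kappa$. Set $S_{\alpha\beta}=\rho(\lambda_\alpha-w_\beta)$ if $\lambda_\alpha$ and $w_\beta$ lie on the same line, and $S_{\alpha\beta}=0$ otherwise. With

$$R(\lambda)=\prod_{\alpha<\beta}\frac{(\lambda_\alpha-w_\beta+\frac i2)(\lambda_\beta-w_\alpha-\frac i2)}{(\lambda_\alpha-\lambda_\beta+i)(w_\beta-w_\alpha)}\tag{4}$$

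the formula reads

$$P_s(n)=I_k(n):=\lim_{\kappa\downarrow1}\,\lim_{\xi\to0}\int_{\mathcal L^M}R(\lambda)\det S\;d^M\lambda .\tag{5}$$

The limit $\kappa\downarrow1$ expresses the $i0$ prescription of [8, 9]: poles are passed as if neighbouring lines were slightly more than a unit apart. It exists because the lines can be moved apart at fixed $w$, after which the integrand is regular at $\kappa=1$. For $k=1$, the shift $\lambda\to\lambda+i/2$ turns (5) into formula (14) of [1].

We shall deduce from (5) that for every $n\ge1$ there is a probability measure $\nu_n$ on $[0,1]$ such that, for all spins,

$$P_s(n)=C_s^{-n^2}\int_0^1y^{2s}\,d\nu_n(y),\tag{6}$$

$$C_s=\frac{\Gamma(\frac14)\,\Gamma(\frac s2+\frac34)}{\Gamma(\frac34)\,\Gamma(\frac s2+\frac14)} .\tag{7}$$

Moreover, there is an absolute constant $\gamma$ such that

$$(2n)^{-2s\gamma}\,C_s^{-n^2}\le P_s(n)\le C_s^{-n^2}\qquad\text{for all } s \text{ and } n.\tag{8}$$

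**Formulas (6)–(8) are the result of this paper.** They give $-\ln P_s(n)=n^2\ln C_s+O(\ln n)$. Note that $C_{1/2}=C$.

For $s>\frac12$ the derivation of (5) in [8, 9] relies on the usual string description of the ground state. We take (5) as given. Apart from identifying $I_k$ with $P_s$, we use it once, through the inequality $I_k\le1$. This confines $\nu_n$ to $[0,1]$, so the upper bound in (8) depends on (5) for all spins, even at $s=\frac12$. Everything else is proved for the integrals themselves, including the estimate $-\ln I_k=n^2\ln C_{k/2}+O(n\ln n)$.

The proof has three steps:

- The integral is rewritten as a chain of $k$ identical gases, each with a positive weight.
- After the Gaussian factor is removed, the chain is reflection positive. This gives (6).
- The single gas ($k=1$) is bounded from below by comparison with a random matrix ensemble. This gives (8).

We begin with step 1. Since $\det S$ is antisymmetric in the $\lambda_\alpha$, we may antisymmetrize $R$. By [11, Appendix C],

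$$\sum_{\sigma}\operatorname{sgn}\sigma\,R(\lambda_\sigma)=\frac{\prod_{\alpha,\beta}\big((\lambda_\alpha-w_\beta)^2+\frac14\big)}{\prod_{\alpha<\beta}\big((\lambda_\alpha-\lambda_\beta)^2+1\big)(w_\alpha-w_\beta)^2}\;\det\frac1{(\lambda_\alpha-w_\beta)^2+\frac14}.\tag{9}$$

In particular the order of the $w_\alpha$ is immaterial. The determinant $\det S$ vanishes unless each line carries $n$ variables. We therefore order both $\lambda$ and $w$ line by line, from the bottom up, and include a factor $(n!)^{-k}$. Then $\det S$ is a product of $k$ blocks.

Next we split the determinant in (9) into Cauchy determinants, a familiar device for domain wall partition functions (see for example [12]). We have

$$\frac1{\lambda^2+\frac14}=\sum_{e=\pm1}\frac{-ie}{\lambda-ie/2}.$$

Put $u_\alpha=\lambda_\alpha+ie_\alpha/2$ and $u_{\alpha\beta}=u_\alpha-u_\beta$. By Cauchy's formula, (9) equals

$$\sum_{e_1,\dots,e_M}\prod_\alpha(-ie_\alpha)\prod_{\alpha,\beta}(u_\alpha-w_\beta)\prod_{\alpha<\beta}\frac{\chi_{\alpha\beta}}{w_\beta-w_\alpha},\qquad 
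\chi_{\alpha\beta}=\begin{cases}u_{\alpha\beta}/(1+u_{\alpha\beta}^2),&e_\alpha=e_\beta,\\ 1/u_{\alpha\beta},&e_\alpha\ne e_\beta.\end{cases}\tag{10}$$

On line $j$ write $u=\mu_a+ij\kappa$, $a=1,\dots,n$. The corresponding block of $S$ is also a Cauchy determinant:

$$\det\rho\Big(\mu_a-\xi_b-\frac{ie_a}2\Big)=\frac{i^{n^2}\prod_ae_a}{2^n}\,\frac{\prod_{a<b}\sinh\pi(\mu_b-\mu_a)\sinh\pi(\xi_b-\xi_a)}{\prod_{a,b}\sinh\pi(\mu_a-\xi_b)} .\tag{11}$$

Initially $\operatorname{Im}\mu_a=e_a/2$. In each term of (10) we set $\operatorname{Im}\mu_a=e_a\tau$ and lower $\tau$ from $\frac12$ to $0$. No singularity is met, for the following reasons.

- For equal signs, $\operatorname{Im}u_{\alpha\beta}$ does not change.
- For opposite signs on different lines, $|\operatorname{Im}u_{\alpha\beta}|\ge\kappa-1>0$.
- For opposite signs on one line, the pole of $\chi_{\alpha\beta}$ is cancelled by a zero of (11).
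- The poles of (11) at $\mu_a=\xi_b$ are cancelled by the factors $u_\alpha-w_\beta$.

The integrand decays exponentially throughout, since each $\mu_a$ occurs in $n$ hyperbolic factors of the denominator and in $n-1$ of the numerator. We can now put $\xi=0$.

Denote by $\omega=(\mu_a,e_a)_{a=1}^n$ the configuration of one line, and let

$$\int d\omega=\frac1{n!}\sum_e\int_{\mathbb R^n}\prod_a\frac{d\mu_a}{2\pi},\qquad g(\mu)=\frac{\sinh\pi\mu}{\pi\mu},\qquad\mu_{ab}=\mu_a-\mu_b .$$

Collecting the factors of (10) and (11) that belong to one line and to two lines, we obtain

$$I_k=\lim_{\kappa\downarrow1}\int\prod_{j=1}^kU(\omega_j)\,d\omega_j\prod_{j<l}K_{(l-j)\kappa}(\omega_j,\omega_l),\tag{12}$$

where

$$U(\omega)=\prod_ag(\mu_a)^{-n}\prod_{a<b}g(\mu_{ab})\prod_{a<b,\ e_a=e_b}\frac{\mu_{ab}^2}{1+\mu_{ab}^2},\tag{13}$$

$$K_D(\omega,\omega')=\prod_{a,b}\frac{(D+i\mu_a)(D-i\mu'_b)}{D\,z_{ab}}\prod_{e_a=e'_b}\frac{z_{ab}^2}{z_{ab}^2-1},\qquad z_{ab}=D+i\mu_a-i\mu'_b .\tag{14}$$

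In (13) the phase $i^{n^2-n}=(-1)^{n(n-1)/2}$ has been absorbed by reversing the differences in $\chi_{\alpha\beta}$. In (14) we used $u_{\alpha\beta}=-iz_{ab}$, and the powers of $i$ cancel.

The weight $U$ is nonnegative. It is at most a constant times $\prod_a(1+|\mu_a|)^ne^{-\pi|\mu_a|}$, while $K_D$ grows polynomially for $D>1$. So the integral in (12) converges absolutely. This completes step 1.

## 3 The Reflection Positivity Approach

For $p>0$ we write $t=e^{-p}$ and

$$m_\pm(p)=\sum_{a:\,e_a=\pm1}e^{ip\mu_a},\qquad m=m_++m_-,\qquad r=m_+-m_-,\qquad\delta=m-\frac n{\cosh p}.$$

Here $1/\cosh p$ is the Fourier transform of $1/(2\cosh\frac{\pi\mu}2)$. The average of this function over the shifts $\pm i/2$ is the saddle point density of [5].

Applying $\ln z=\int_0^\infty(e^{-p}-e^{-pz})\,dp/p$ to each factor of (14) gives

$$\ln K_D=\int_0^\infty\frac{dp}p\,e^{-Dp}\Big[(\bar m-n)(m'-n)+2(\cosh p-1)\sum_{e=\pm}\bar m_em'_e\Big].\tag{15}$$

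Since $2\sum_e\bar m_em_e'=\bar mm'+\bar rr'$, completing the square turns the bracket into

$$B(\omega,\omega')+n^2\Big(1-\frac1{\cosh p}\Big),\qquad B(\omega,\omega')=\cosh p\;\bar\delta\delta'+(\cosh p-1)\,\bar rr' .\tag{16}$$

The constant term produces the Gaussian factor. Expanding $1/\cosh p$ in powers of $t$ shows that (7) is equivalent to

$$\ln C_{k/2}=\int_0^\infty\frac{dp}p\,\frac{1-t^k}{2\cosh p}.\tag{17}$$

The identity $(1-t)^2\sum_{d=1}^{k-1}(k-d)t^{d-1}=k(1-t)-(1-t^k)$ then gives

$$\sum_{j<l}\int_0^\infty\frac{dp}p\,t^{\,l-j}\Big(1-\frac1{\cosh p}\Big)=k\ln C-\ln C_{k/2}.$$

Consider the Hilbert space $L^2(\mathbb R_+,e^{-\kappa p}dp/p;\mathbb C^2)$, with scalar product antilinear in the first argument. Let $\theta$ be multiplication by $e^{-\kappa p}$. For $\kappa>1$ this space contains the vectors

$$f_\omega=\big(\sqrt{\cosh p}\;\delta,\ \sqrt{\cosh p-1}\;r\big).$$

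Put $W=C^{n^2}U\ge0$ and $Z_k=C_{k/2}^{n^2}I_k$. Then (12) says that $Z_k=\lim_{\kappa\downarrow1}Z_k(\kappa)$, where

$$Z_k(\kappa)=\int\prod_{j=1}^kW(\omega_j)\,d\omega_j\;\exp\sum_{j<l}\big\langle f_{\omega_j},\theta^{\,l-j-1}f_{\omega_l}\big\rangle .\tag{18}$$

We set $Z_0=Z_0(\kappa)=1$.

In the language of dual fields, (18) is a vacuum average $(0|T^k|0)$, with

$$T=\int d\omega\,W(\omega)\,e^{a^\dagger(f_\omega)}\,\hat\theta\,e^{a(f_\omega)}$$

and $\hat\theta$ the second quantization of $\theta$. Formally $T$ is positive, and $\nu_n$ is the limit of its spectral measure. To avoid questions of domain we work with the moments, using reflection positivity [13] in the index $j$.

For a chain $\Omega=(\omega_1,\dots,\omega_k)$, let $d\Pi_k(\Omega)$ be the complex measure integrated in (18), and put $F=\sum_j\theta^{j-1}f_{\omega_j}$. The empty chain has weight $1$ and $F=0$. Reversing a chain conjugates its weight.

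Cut a chain of length $k+l$ after the $k$-th place, and number both parts away from the cut. This gives

$$Z_{k+l}(\kappa)=\iint\overline{d\Pi_k(\Omega)}\,d\Pi_l(\Omega')\,e^{\langle F,F'\rangle}.\tag{19}$$

Cutting through an element instead gives

$$Z_{k+l+1}(\kappa)=\int W(\omega)\,d\omega\iint\overline{e^{\langle f_\omega,F\rangle}d\Pi_k(\Omega)}\;e^{\langle f_\omega,F'\rangle}d\Pi_l(\Omega')\;e^{\langle F,\theta F'\rangle}.\tag{20}$$

We claim that both Hankel matrices $(Z_{k+l}(\kappa))$ and $(Z_{k+l+1}(\kappa))$ are positive semidefinite. Restrict all $\mu_a$ to a bounded interval and expand the last exponential in (19) or (20). Each term is a Gram matrix in a tensor power of the Hilbert space, because $\theta\ge0$. The further integration in (20) has the weight $W\ge0$. Absolute convergence lets us remove the restriction, which proves the claim.

Positivity survives the limit $\kappa\downarrow1$. By Stieltjes' theorem [14], positivity of these two matrices implies that there is a measure $\nu_n\ge0$ on $[0,\infty)$ with

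$$Z_k=\int y^k\,d\nu_n(y),\qquad k=0,1,2,\dots\tag{21}$$

It has total mass $Z_0=1$. Jensen's inequality gives

$$Z_k\ge Z_1^k .\tag{22}$$

Now fix $n$ and let the spin grow. Since $I_k$ is a probability, Stirling's formula gives

$$Z_k\le C_{k/2}^{n^2}=O(k^{n^2/2}).$$

Any mass of $\nu_n$ in $(1,\infty)$ would make (21) grow exponentially in $k$. Hence $\nu_n$ is supported in $[0,1]$, and it is then determined by its moments.

This proves (6) and the upper bound in (8), and completes step 2. It also shows that $C_s^{n^2}P_s(n)$ is completely monotone and log-convex as a sequence in $2s$.

## 4 The Coulomb Gas Approach

By (22), the lower bound in (8) follows from $Z_1\ge(2n)^{-\gamma}$. Since $Z_1>0$, it suffices to prove $\ln Z_1\ge-c\ln n$ for $n\ge2$. Here and below $c$ denotes positive constants independent of $n$.

From $\ln(1+\mu^2)=2\int_0^\infty t(1-\cos p\mu)\,dp/p$ and the product formula for $\sinh$, we get

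$$\prod_ag(\mu_a)^{-n}\prod_{a<b}g(\mu_{ab})=\exp\Big(-\int_0^\infty\frac{dp}p\,\frac t{1-t}\,|m-n|^2\Big),\tag{23}$$

$$\frac{\mu^2}{1+\mu^2}=\Big(\frac2\pi\sinh\frac{\pi\mu}2\Big)^2\exp\Big(-2\int_0^\infty\frac{dp}p\,\beta\,(1-\cos p\mu)\Big),\qquad\beta=\coth p-1+t>0 .$$

In $Z_1=\int W\,d\omega$ we keep only the terms with $N_+=\lceil n/2\rceil$ plus signs and $N_-=\lfloor n/2\rfloor$ minus signs. For these, $\ln U$ is the sum of $\ln(\frac2\pi\sinh\frac{\pi\mu_{ab}}2)^2$ over pairs of equal sign, plus the integral against $dp/p$ of

$$-\frac t{1-t}|m-n|^2+\beta\sum_e\big(|m_e|^2-N_e^2\big).$$

Substitute $m_e=\eta_e+N_e/\cosh p$. The last expression becomes

$$\begin{aligned}&-\frac t{1-t}|\eta_++\eta_-|^2+\beta\sum_e|\eta_e|^2+\sum_e\Big[\frac{2N_e}{\sinh p}+(n-2N_e)\frac{1-t}{\cosh p}\Big]\operatorname{Re}\eta_e\\&-n^2\frac{1-t}{2\cosh p}-(\tanh p-1+t)\sum_eN_e^2-\frac{(N_+-N_-)^2(1-t)}{2\cosh^2p}.\end{aligned}\tag{24}$$

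Introduce angles $\phi\in(0,\pi)$ by $\tan\frac\phi2=e^{\pi\mu/2}$. We have

$$\int_0^\infty\frac{dp}{p\sinh p}\Big(\cos p\mu-\frac1{\cosh p}\Big)=\ln(2\sin\phi),\qquad\int_0^\infty\frac{dp}p(\tanh p-1+t)=\ln\frac4\pi,$$

$$\frac2\pi\sinh\frac{\pi\mu_{ab}}2=\frac4\pi\,\frac{2\cos\phi_b-2\cos\phi_a}{(2\sin\phi_a)(2\sin\phi_b)},\qquad d\mu=\frac4\pi\,\frac{d\phi}{2\sin\phi}.$$

The term proportional to $n^2$ in (24) cancels the factor $C^{n^2}$ in $W$. For a sign carried by $N$ particles, the hyperbolic sines, the term with $2N/\sinh p$ and the term with $N^2$ combine into

$$\frac1{N!}\prod_{a<b}(2\cos\phi_a-2\cos\phi_b)^2\prod_a\frac{d\phi_a}{2\pi}\ \times\ \prod_a2\sin\phi_a .\tag{25}$$

The measure before the cross has total mass $\frac12$. After normalization it is the eigenvalue law of $SO(2N)$. This is a determinantal process with the projection kernel

$$L(\phi,\phi')=\frac1\pi\Big(1+2\sum_{j=1}^{N-1}\cos j\phi\cos j\phi'\Big),\qquad|L(\phi,\phi')|\le\frac1{\pi|\sin\frac{\phi-\phi'}2|}.\tag{26}$$

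The inequality follows by writing $L$ as a sum of two Dirichlet kernels. Let $\mathbb E$ be the expectation for two independent such processes, of sizes $N_\pm$.

The remaining terms of (24) contribute at least $-c-c(Q_++Q_-)$, where

$$Q_e=\int_0^\infty\frac{|\eta_e|^2\,dp}{4\sinh^2(p/2)} .$$

To see this, drop the term with $\beta$, use $p\ge1-t$ in the first term, and apply the Cauchy–Schwarz inequality to the term with $|n-2N_e|\le1$. Jensen's inequality now gives

$$\ln Z_1\ge\mathbb E\sum_a\ln(2\sin\phi_a)-c-c\,\mathbb E(Q_++Q_-).\tag{27}$$

The one-point density is $L(\phi,\phi)=\pi^{-1}\big(N+\sum_{j=1}^{N-1}\cos2j\phi\big)$, and $\ln(2\sin\phi)=-\sum_{j\ge1}j^{-1}\cos2j\phi$. So each sign contributes $-\frac12\sum_{j<N}j^{-1}$ to the first term of (27).

It remains to estimate $\mathbb EQ$. Put $v=\tan\frac\phi2$ and

$$\psi_y=\frac1{1+e^{2\pi(\mu-y)}}=\frac1{1+v^4e^{-2\pi y}},\qquad X(y)=\sum_a\psi_y(\phi_a)-\frac N\pi\int_0^\pi\psi_y\,d\phi .$$

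The Fourier transform of $X$ has modulus $|\eta|/|2\sinh(p/2)|$, so $Q=\pi\int X(y)^2dy$. We need three estimates.

First, $\mathbb EX=\pi^{-1}\int_0^\pi\psi_y\sum_{j=1}^{N-1}\cos2j\phi\,d\phi$ is bounded uniformly in $y$ and $N$. This follows by integration by parts, because $\psi_y$ decreases from $1$ to $0$ and the partial sums of $\sum j^{-1}\sin2j\phi$ are uniformly bounded.

Second, by (26),

$$\operatorname{Var}X=\frac12\iint\big(\psi_y(\phi)-\psi_y(\phi')\big)^2L(\phi,\phi')^2\,d\phi\,d\phi'\le\frac2{\pi^2}\iint_{\mathbb R_+^2}\Big(\frac{\psi_y(v)-\psi_y(v')}{v-v'}\Big)^2dv\,dv' .$$

The last integral is finite, and rescaling $v$ shows that it does not depend on $y$.

Third, for $y\le0$ we have $\int\psi_y\,d\phi\le ce^{\pi y/2}$. Since $L(\phi,\phi)\le N$, both $|\mathbb EX|$ and $\operatorname{Var}X\le\int\psi_y^2L(\phi,\phi)\,d\phi$ are at most $cNe^{-\pi|y|/2}$. For $y\ge0$ the same argument applies to $1-\psi_y$.

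Together these give $\mathbb EX^2\le c\min(1,Ne^{-\pi|y|/2})$, and so $\mathbb EQ\le c(1+\ln N)$. By (27), $\ln Z_1\ge-c\ln n$. This completes step 3 and the proof of (8).

We now show, without using $I_k\le1$, that for fixed $k$ and $n\ge4k$

$$Z_k\le e^{cn\ln n}.\tag{28}$$

Here $c$ may depend on $k$. Together with the lower bound, this gives the estimate for $\ln I_k$ stated in Section 2.

Put $\epsilon=1/n$. In (12), shift the variables of $\omega_j$ by $ij\epsilon$ and then let $\kappa\downarrow1$. The $z_{ab}$ take the values that they have on real contours at $\kappa=1+\epsilon$. Each of the other $O(n^2)$ factors differs from its value there by a factor $1+O(\epsilon)$, uniformly in the $\mu_a$. Thus $Z_k\le e^{cn}\int G$, where $G$ is the modulus of the integrand of (18) at $\kappa=1+\epsilon$. We keep this value of $\kappa$.

In (13) we use

$$\frac{\mu^2}{1+\mu^2}\le\kappa^2\,\frac{\epsilon^2+\mu^2}{\kappa^2+\mu^2}=\kappa^2\exp\Big(-2\int_0^\infty\frac{dp}p\,e^{-\epsilon p}(1-t)\cos p\mu\Big).$$

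We also insert a factor $e^{-\epsilon p}$ in the integral in (23), which only increases that expression. The exponent then contains the bracket of (15) at $\omega'=\omega$, with coefficient $-\theta/(1-t)$. The omitted diagonal terms $a=b$ contribute $n\ln(\kappa/\epsilon)$. By (16) and (17),

$$\ln W(\omega)\le cn\ln n-\int_0^\infty\frac{dp}p\,\frac\theta{1-t}\,B(\omega,\omega).$$

On the other hand, $2|B(\omega,\omega')|\le B(\omega,\omega)+B(\omega',\omega')$ and $\theta\le t$, so

$$\sum_{j<l}\theta^{\,l-j}|B(\omega_j,\omega_l)|\le\frac\theta{1-t}\sum_jB(\omega_j,\omega_j).$$

Hence $\sup G\le e^{cn\ln n}$. Directly from (13) and (14) we also have

$$G\le e^{cn^2\ln n}\prod(1+|\mu|)^{cn}e^{-\pi|\mu|},$$

where the product runs over all $kn$ variables. Therefore $\int G\le(\sup G)^{1-1/n}\int G^{1/n}\le e^{cn\ln n}$, which proves (28).

Finally we compare (6) with known values. Rotational invariance gives $P_s(1)=1/(2s+1)$. By Euler's Beta integral this is (6) with

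$$d\nu_1(y)=C\,\frac{y^2\,dy}{\sqrt{1-y^4}} .$$

At $n=2$ one has $P_{1/2}(2)=\frac13(1-\ln2)$ from [1] and $P_1(2)=\frac{8\pi^2}{135}-\frac59$ from [10]. With $C\approx1.6693$ and $C_1\approx2.1884$, the first two moments of $\nu_2$ are $Z_1\approx0.794$ and $Z_2\approx0.672$. They satisfy $Z_1^2\le Z_2\le Z_1\le1$, as (6) requires.
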